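\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\epsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\allowdisplaybreaks

\begin{document}
\title{\bf The Chern-Gauss-Bonnet integral without\\ the assumption of finite total $Q$ curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract}: For a complete conformal metric on $\R^n$, S. Zhang obtained the Chern-Gauss-Bonnet inequality and the isoperimetric deficit formula from two hypotheses: $Q_g\geq e^{-o(|x|^2)}$ at infinity, and $Q_g\in L^1$. We prove that the first implies the second when $n=4$, and that this implication fails for every even $n\geq6$. In those dimensions it suffices that $(1+|x|)^{-4}Q_g\in L^1$, and the exponent $4$ is optimal for $n=6,8$. When $4$ divides $n$, a slowly decaying lower bound needs no integrability hypothesis at all. We also show that, for even $n\geq4$, $\R^n$ carries a complete conformal metric with $Q_g\geq1$ if and only if $n\equiv2\pmod 4$.}

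\medskip
{\bf 2020 MSC:} 53C18, 58J05, 35J30

\section{Introduction}

Let $g$ be a complete conformal metric on $\R^2$ with Gaussian curvature $K_g$. The theorem of Cohn-Vossen \cite{CV} and Huber \cite{Huber} says that
\begin{align}\label{huber}
\int_{\R^2}K_g^-\ud V_g<+\infty\qquad\Longrightarrow\qquad\int_{\R^2}K_g\ud V_g\leq2\pi,
\end{align}
and the deficit is an isoperimetric ratio at infinity, see Finn \cite{Finn}. In particular, the integrability of $K_g^+$ is a conclusion and need not be assumed.

From now on $n=2m\geq4$ and $g=e^{2u}|\mathrm{d}x|^2$ with $u\in C^\infty(\R^n)$. We normalize the $Q$ curvature by
\begin{align*}
(-\Delta)^mu=2Q_ge^{nu},
\end{align*}
and put $c_n=2^{n-2}(m-1)!\,\pi^m$ and $\omega_{n-1}=|\Sp^{n-1}|$. The metric is called \emph{normal} if $Q_g\in L^1(\R^n,\mathrm{d}V_g)$ and
\begin{align*}
u(x)=\frac1{c_n}\int_{\R^n}\log\frac{|y|}{|x-y|}\,Q_g(y)e^{nu(y)}\ud y+C.
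\end{align*}
Chang, Qing and Yang \cite{CQY} for $n=4$, followed by Fang \cite{Fang} and Ndiaye and Xiao \cite{NX} for larger $n$, extended the two-dimensional theory to complete metrics with integrable $Q_g$ and with scalar curvature $R_g\geq0$ at infinity. Zhang replaced the condition on $R_g$ by
\begin{align}\label{gauss}
Q_g(x)\geq e^{-o(|x|^2)}\qquad\text{as }|x|\to\infty.
\end{align}

\begin{thmA}[Zhang \cite{Zhang}]
If $g$ is complete, $Q_g\in L^1(\R^n,\mathrm{d}V_g)$ and \eqref{gauss} holds, then $g$ is normal,
\begin{align}\label{CGB1}
\int_{\R^n}Q_g\ud V_g\leq c_n
\end{align}
and
\begin{align}\label{CGB2}
1-\frac1{c_n}\int_{\R^n}Q_g\ud V_g=\lim_{r\to\infty}\frac{|\partial B_r|_g^{\frac n{n-1}}}{n\,\omega_{n-1}^{\frac1{n-1}}|B_r|_g}.
\end{align}
\end{thmA}

Later work has taken two directions. Assuming $Q_g\in L^1$, M. Li characterized normal metrics by a volume entropy \cite{Li1} and by a conformal mass \cite{Li3}. Under the same assumption he proved that no complete metric has $Q_g\geq1$ at infinity \cite[Theorem 1.4]{Li2}. Assuming instead $R_g\geq0$, Li, Wei and Xu \cite{LWX} obtained \eqref{CGB1} on $\R^4$ from $Q_g^-\in L^1$ alone. On general complete four-manifolds, Jiang, Li and Wang \cite{JLW} proved a Bonnet-Myers theorem and Li \cite{Li4} proved a Cohn-Vossen inequality for the $Q$ curvature, both under a lower bound for $R_g$.

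Each of these results assumes either finite total $Q$ curvature or a bound for the scalar curvature. We ask whether, as in \eqref{huber}, one can do without both. Our main theorem gives three situations in which one can.

\begin{thm}\label{main}
Let $(\R^n,g=e^{2u}|\mathrm{d}x|^2)$ be complete, and assume one of the following.
\begin{enumerate}
\item[(a)] $n=4$ and \eqref{gauss} holds.
\item[(b)] $n\geq6$, \eqref{gauss} holds and $\int_{\R^n}(1+|x|)^{-4}|Q_g|\ud V_g<+\infty$.
\item[(c)] $n\equiv0\pmod4$ and $Q_g(x)\geq c|x|^{-\gamma}$ at infinity, where $c>0$ and $0\leq\gamma<\frac4{n-2}$.
\end{enumerate}
Then $Q_g\in L^1(\R^n,\mathrm{d}V_g)$, the metric is normal, and \eqref{CGB1} and \eqref{CGB2} hold. In (a) and (b), condition \eqref{gauss} may be weakened to
\begin{align}\label{weak}
Q_g^-\in L^1(\R^n,\mathrm{d}V_g)\qquad\text{and}\qquad\liminf_{R\to\infty}\frac1{R^2}\fint_{B_{2R}\setminus B_R}\log^-|Q_g|\ud x=0,
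\end{align}
where $\log^-s=\max\{-\log s,0\}$.
\end{thm}

\begin{rem}
Theorem \ref{main} contains Theorem A in every dimension, and \eqref{weak} allows $Q_g$ to change sign near infinity. In (a) one cannot replace $o(|x|^2)$ by a small multiple of $|x|^2$. Indeed, let $s=(1+|x|^2)^{1/2}$ and $u=\e|x|^2-s$ on $\R^4$. The metric is complete and $\Delta^2u=3s^{-3}+6s^{-5}+15s^{-7}$. So $Q_g\geq ce^{-4\e|x|^2}$, while the total $Q$ curvature is infinite.
\end{rem}

Our second theorem shows that the restrictions on the dimension in (a) and (c) are necessary. Put
\begin{align*}
\kappa_n=n-2\quad\text{if }n\equiv2\!\!\pmod4,\qquad\qquad\kappa_n=n-4\quad\text{if }n\equiv0\!\!\pmod4.
\end{align*}

\begin{thm}\label{examples}
Let $n\geq6$ be even.
\begin{enumerate}
\item[(1)] For each $b\in(\kappa_n,\kappa_n+1)$ there is a complete conformal metric on $\R^n$ with
\begin{align*}
Q_g(x)\geq c(1+|x|)^{-(m-1)b}\quad\text{on }\R^n,\qquad cR^b\leq\int_{B_R}Q_g\ud V_g\leq CR^b\quad\text{for }R\geq1,
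\end{align*}
for some constants $c,C>0$.
\item[(2)] If $n\equiv2\pmod4$, there is a complete conformal metric on $\R^n$ with $Q_g\geq1$.
\end{enumerate}
\end{thm}

\begin{rem}
Since $\kappa_6=\kappa_8=4$, the exponent $4$ in (b) cannot be increased for $n=6,8$. For $n\geq10$ we show only that the best exponent lies in $[4,\kappa_n]$. We do not claim that the range of $\gamma$ in (c) is optimal.
\end{rem}

Together the two theorems settle the Bonnet-Myers problem in this conformal class.

\begin{cor}\label{BM}
For even $n\geq4$, there is a complete conformal metric on $\R^n$ with $Q_g\geq1$ if and only if $n\equiv2\pmod4$.
\end{cor}

The parity of $m$ is already known to affect the solutions of $(-\Delta)^mu=e^u$, see Martinazzi \cite{Mar2} and Farina and Ferrero \cite{FF}.

To prove (a) and (b), we represent $u$ by potentials of successively lower order, until \eqref{huber} can be applied on a two-dimensional plane. Case (c) rests on a sublevel set estimate. In Theorem \ref{examples} the spherical means of $u$ tend to $-\infty$ rapidly, and the metric is complete because of a sequence of thin closed layers which every divergent curve has to cross.

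Subsection \ref{prelim} collects notation and standard lemmas. Subsection \ref{normal} gives a necessary and sufficient condition for normality and proves (a) and (b). Subsection \ref{four} proves (c). Section \ref{sec examples} contains the constructions, and the Appendix proves the standard lemmas.

\section{Proof of finiteness and normality}

\subsection{Preliminaries}\label{prelim}

Balls and averages are Euclidean, $A_R=\{R<|x|<2R\}$, and $\bar u(r)=\fint_{\partial B_r}u$. We fix a radial $\eta\in C_c^\infty(B_2)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_{3/2}$, and set $\eta_R=\eta(\cdot/R)$. We write
\begin{align*}
f=Q_ge^{nu},\qquad\mathrm{d}\mu=c_n^{-1}f\ud x,\qquad u_0=-\tfrac12\log(1+|x|^2),
\end{align*}
and $\alpha=\mu(\R^n)$ when $\mu$ is finite. Recall that $(-\Delta)^m\log\frac1{|x|}=2c_n\delta_0$ and $(-\Delta)^mu_0>0$. For $q>0$ consider the condition
\begin{align}\tag{$\mathrm I_q$}
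\int_{\R^n}(1+|y|)^{-q}\ud|\mu|(y)<+\infty.
\end{align}

A smooth radial function satisfies $\phi'(r)=r^{1-n}\int_0^rs^{n-1}\Delta\phi\ud s$. Iterating this formula gives two facts. First, for $j\geq1$,
\begin{align}\label{radial}
\lim_{r\to\infty}\Delta^j\bar u(r)=+\infty\qquad\Longrightarrow\qquad\lim_{r\to\infty}r^{-2}\bar u(r)=+\infty.
\end{align}
Second, there are dimensional constants $b_j>0$ such that
\begin{align}\label{pizzetti}
\fint_{B_s(x)}w\geq\sum_{j=0}^{m-1}b_js^{2j}\Delta^jw(x)\qquad\text{whenever }\Delta^mw\geq0,
\end{align}
with equality if $\Delta^mw=0$ (Pizzetti's formula).

Since $\mu$ may be infinite, we use the classical Weierstrass kernels. Let $\rho=|x|/|y|$ and let $\vartheta$ be the angle between $x$ and $y$. Then $\rho^j\cos j\vartheta$ is a homogeneous polynomial of degree $j$ in $x$. Define
\begin{align*}
E_q(x,y)=\log\frac{|y|}{|x-y|}-\mathbf 1_{\{|y|\geq1\}}\sum_{j=1}^{q-1}\frac{\rho^j\cos j\vartheta}j,\qquad v_q(x)=\int_{\R^n}E_q(x,y)\ud\mu(y).
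\end{align*}
Thus $g$ is normal exactly when $\mu$ is finite and $u-v_1$ is constant. The next three lemmas are proved in the Appendix. The third is known \cite{CQY,NX}, and is reproved to make clear that it needs no sign condition.

\begin{lem}\label{potential}
Let $q\in\{1,2,4\}$ and assume $(\mathrm I_q)$. Then $v_q$ is smooth, $(-\Delta)^mv_q=2f$, and its first and second derivatives may be computed under the integral sign. Moreover, as $R,r\to\infty$,
\begin{align*}
\fint_{A_R}|v_q|=o(R^q),\qquad v_q(r\theta)=o(r^q)\quad\text{for a.e. }\theta\in\Sp^{n-1}.
\end{align*}
\end{lem}

\begin{lem}\label{interior}
If $\Delta^mh=0$ in $\R^n$, then $|\nabla^kh(0)|\leq C(n,k)R^{-k}\fint_{A_R}|h|$ for all $k\geq0$ and $R>0$.
\end{lem}

\begin{lem}\label{deficit}
If $g$ is normal and $\alpha\leq1$, then \eqref{CGB2} holds.
\end{lem}

\subsection{A criterion for normality}\label{normal}

The argument is organized around the condition
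\begin{align}\label{H}
\liminf_{R\to\infty}\frac1{R^2}\fint_{A_R}u^+=0.
\end{align}
For even $m$, a first bound on $\mu$ comes from the test function method, as in \cite{MP}.

\begin{lem}\label{apriori}
Let $n\equiv0\pmod4$ and let $\mu^-$ be finite. If \eqref{weak} or \eqref{H} holds, then so does $(\mathrm I_{n-2})$.
\end{lem}

\begin{proof}
Here $\Delta^mu=2f$, so $(\Delta^{m-1}\bar u)'(r)=2c_n\omega_{n-1}^{-1}r^{1-n}\mu(B_r)$. Also
\begin{align*}
\int_1^\infty r^{1-n}\mu^\pm(B_r)\ud r=\frac1{n-2}\int_{\R^n}\max\{1,|y|\}^{2-n}\ud\mu^\pm.
\end{align*}
Suppose that $(\mathrm I_{n-2})$ fails. Then $\Delta^{m-1}\bar u\to+\infty$, and $r^{-2}\bar u\to+\infty$ by \eqref{radial}. This excludes \eqref{H}.

To exclude \eqref{weak}, let $J_R=\fint_{A_R}u\,\eta_R^n=\fint_{A_R}\bar u\,\eta_R^n$, so that $J_R/R^2\to+\infty$. The function $\Delta^m(\eta_R^{2n})$ is radial, is supported in $A_R$, and is bounded in absolute value by $CR^{-n}\eta_R^n$. For large $R$ we have $\bar u>0$ on $A_R$, and hence
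\begin{align*}
\int|f|\,\eta_R^{2n}\leq2\int f^-+\frac12\int\bar u\,\Delta^m(\eta_R^{2n})\leq C(1+J_R).
\end{align*}
From $|f|=|Q_g|e^{nu}$ and $\log s\leq\sqrt s$ we get
\begin{align}\label{pointwise}
nu^+\leq\log^-|Q_g|+|f|^{1/2}.
\end{align}
Multiply by $\eta_R^n$, average over $A_R$ and use the Cauchy-Schwarz inequality:
\begin{align*}
nJ_R\leq\fint_{A_R}\log^-|Q_g|+C(1+J_R)^{1/2}.
\end{align*}
Therefore $R^{-2}\fint_{A_R}\log^-|Q_g|\to+\infty$, and \eqref{weak} fails too.
\end{proof}

The next lemma adapts to infinite measures the polynomial decomposition of Lin \cite{Lin} and Martinazzi \cite{Mar1}, and Zhang's idea of testing completeness on rays \cite{Zhang}.

\begin{lem}\label{polynomial}
Let $g$ be complete and assume \eqref{H}. If $(\mathrm I_q)$ holds for some $q\in\{1,2,4\}$, then $u-v_q$ is a polynomial of degree less than $q$.
\end{lem}

\begin{proof}
The function $h=u-v_q$ satisfies $\Delta^mh=0$, so it is real analytic, and $\fint_{A_R}h=O(R^{n-2})$ by Pizzetti's formula. By \eqref{H} and Lemma \ref{potential}, there are $R_i\to\infty$ with
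\begin{align}\label{hplus}
\fint_{A_{R_i}}h^+=o\big(R_i^{\max\{2,q\}}\big).
\end{align}
Since $|h|=2h^+-h$, we get $\fint_{A_{R_i}}|h|=O(R_i^n)$. Lemma \ref{interior} gives $\nabla^kh(0)=0$ for $k>n$, so $h$ is a polynomial.

Suppose that $d=\deg h\geq q$, and let $h_d$ be the leading homogeneous part. Then $h_d$ is negative on a nonempty open subset of $\Sp^{n-1}$. This is clear for $d=1$. For $d\geq2$, the inequality $h_d\geq0$ would give $\fint_{A_R}h\geq cR^d$ for large $R$, contrary to \eqref{hplus}. Choose $\theta$ in this open set with $v_q(r\theta)=o(r^q)$. Then $u(r\theta)\leq-cr^d$ for large $r$. The ray in direction $\theta$ has finite length, which contradicts completeness.
\end{proof}

\begin{thm}\label{criterion}
Let $g$ be complete with $Q_g^-\in L^1(\R^n,\mathrm{d}V_g)$. If $n\geq6$, assume also $(\mathrm I_4)$. Then $g$ has finite total $Q$ curvature and is normal if and only if \eqref{H} holds. In this case $\alpha\leq1$.
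\end{thm}

\begin{proof}
A normal metric satisfies \eqref{H} by Lemma \ref{potential} with $q=1$. Conversely, assume \eqref{H}.

\emph{Step 1: $(\mathrm I_2)$ holds.} For $n=4$ this is Lemma \ref{apriori}. For $n\geq6$, Lemma \ref{polynomial} shows that $u-v_4$ is a polynomial of degree at most $3$. The Laplacian of such a polynomial is affine, so its mean over $\partial B_r$ equals its value at $0$. The same applies to the polynomial subtracted in $E_4$. Since $\Delta\log|x|=(n-2)|x|^{-2}$, we obtain
\begin{align*}
\Delta\bar u(r)-\Delta u(0)=(n-2)\int_{\R^n}\Big(\frac1{|y|^2}-\fint_{\partial B_r}\frac{\mathrm{d}\sigma(x)}{|x-y|^2}\Big)\ud\mu(y).
\end{align*}
The function $|x|^{-2}$ is superharmonic, so the bracket is nonnegative and increases to $|y|^{-2}$ as $r\to\infty$. Moreover $\int|y|^{-2}\ud\mu^-<\infty$. If $(\mathrm I_2)$ failed, monotone convergence would give $\Delta\bar u\to+\infty$. By \eqref{radial} this contradicts \eqref{H}.

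\emph{Step 2: $\mu$ is finite and $\alpha\leq1$.} By Step 1 and Lemma \ref{polynomial}, $u-v_2$ is affine. Let $\Pi=\R^2\times\{0\}$ and write $y=(y',y'')\in\R^2\times\R^{n-2}$. For $x\in\Pi$, differentiation under the integral sign gives
\begin{align*}
-(\partial_1^2+\partial_2^2)u(x)=\int_{\R^n}\frac{2|y''|^2}{(|x-y'|^2+|y''|^2)^2}\ud\mu(y).
\end{align*}
The kernel is nonnegative. Its integral over $x\in\Pi$ equals $2\pi$ whenever $y''\neq0$, hence for $|\mu|$-a.e.\ $y$. The metric induced by $g$ on $\Pi$ is complete, and its curvature form is $K\ud A=-(\partial_1^2+\partial_2^2)u\ud x_1\mathrm{d}x_2$. Tonelli's theorem, applied to $\mu^+$ and $\mu^-$, yields
\begin{align*}
\int_\Pi K^-\ud A\leq2\pi\mu^-(\R^n)<+\infty,\qquad\int_\Pi K\ud A=2\pi\big(\mu^+(\R^n)-\mu^-(\R^n)\big).
\end{align*}
By \eqref{huber} the last quantity is at most $2\pi$.

\emph{Step 3.} Now $(\mathrm I_1)$ holds, so $u-v_1$ is constant by Lemma \ref{polynomial}.
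\end{proof}

\begin{rem}
By Jensen's inequality, \eqref{H} holds if $\liminf_{R\to\infty}R^{-2}\log|B_R|_g=0$. So Theorem \ref{criterion} also extends the normality criterion of \cite{Li1}, which assumes $Q_g\in L^1$ and polynomial growth of $|B_R|_g$. The positivity used in Step 2 is akin to the theorem of Li and Xu \cite{LX} that a complete normal metric with $Q_g\geq0$ has nonnegative sectional curvature.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main} (a), (b)]
Since \eqref{gauss} implies \eqref{weak}, we assume only the latter. Condition $(\mathrm I_4)$ holds by hypothesis in (b), and by Lemma \ref{apriori} in (a). Hence $\fint_{A_R}|f|\leq CR^{4-n}\leq C$ for $R\geq1$, and \eqref{H} follows from \eqref{pointwise} and \eqref{weak}. Now apply Theorem \ref{criterion} and Lemma \ref{deficit}.
\end{proof}

\subsection{Dimensions divisible by four}\label{four}

For $n\geq8$ we have to pass from $(\mathrm I_{n-2})$ to $(\mathrm I_4)$. We first show that $u$ is large on average if $(\mathrm I_4)$ fails, and then that it is large outside a very thin set.

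\begin{lem}\label{growth}
Let $n\geq6$ and let $\mu^-$ be finite. If $(\mathrm I_4)$ fails, then $R^{-4}\fint_{A_R}|u|\to+\infty$.
\end{lem}

\begin{proof}
In the sense of distributions $\Delta^2\log\frac1{|y|}=2(n-2)(n-4)|y|^{-4}$. Hence $(-\Delta)^m|y|^{-4}=C_n\Delta^2\delta_0$ for a constant $C_n$, and
\begin{align*}
2\int\frac{\eta_Rf}{|y|^4}=C_n\Delta^2u(0)+\int_{A_R}u\,(-\Delta)^m\Big(\frac{\eta_R}{|y|^4}\Big)\leq C+\frac C{R^4}\fint_{A_R}|u|.
\end{align*}
The left side tends to $+\infty$.
\end{proof}

\begin{lem}\label{sublevel}
Let $w\in C^\infty(\R^n)$ satisfy $\Delta^mw\geq0$. Suppose that $T:=\int_{B_4}|w|>0$ and $\int_{B_8}w^+\leq T/4$. Then, with $C=C(n)$,
\begin{align*}
\int_{B_3}\Delta^mw\leq CT,\qquad\big|\{x\in B_2:|w(x)|\leq L\}\big|\leq C(L/T)^{\frac1{n-2}}\quad\text{for all }L>0.
\end{align*}
\end{lem}

\begin{proof}
We may take $T=1$, and $L$ smaller than any given dimensional constant. The first estimate follows by testing $\Delta^mw$ against a cutoff function. In $B_3$, $w$ is the sum of a polyharmonic function and a multiple of the logarithmic potential of $\mathbf 1_{B_3}\Delta^mw$. The derivatives of $\log|x|$ up to order $n-1$ are locally integrable, so
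\begin{align}\label{sobolev}
\|w\|_{W^{n-1,1}(B_2)}\leq C.
\end{align}

For $x\in B_2$ we have $B_4\subset B_6(x)\subset B_8$, and so $\int_{B_6(x)}w=\int_{B_6(x)}(2w^+-|w|)\leq-\frac12$. By \eqref{pizzetti},
\begin{align*}
\max_{0\leq j\leq m-1}|\Delta^jw(x)|\geq c(n)>0.
\end{align*}
Powers of linear forms span the homogeneous polynomials. Hence there is a finite set $\mathcal E$ of unit vectors such that each $\Delta^j$, $1\leq j\leq m-1$, is a linear combination of the $\partial_e^{2j}$, $e\in\mathcal E$. As $L$ is small, $\{x\in B_2:|w|\leq L\}$ is covered by the sets
\begin{align*}
S_{e,k}=\{x\in B_2:|w|\leq L,\ |\partial_e^kw|\geq2\delta\},\qquad e\in\mathcal E,\quad2\leq k\leq n-2,
\end{align*}
for some $\delta=\delta(n)>0$.

Let $I$ be a chord of $B_2$ parallel to $e$. Consider the components of $\{|\partial_e^kw|>\delta\}\cap I$ which meet $S_{e,k}$. Unless such a component is all of $I$, $\partial_e^kw$ varies on it by at least $\delta$. So their number is at most $1+\delta^{-1}\int_I|\partial_e^{k+1}w|$. On each of them we use the classical one-dimensional estimate \cite[Section 2]{CCW}: if $|\phi^{(k)}|\geq\delta$ on an interval, then the part of the interval where $|\phi|\leq L$ has length at most $C_k(L/\delta)^{1/k}$. Thus
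\begin{align*}
|S_{e,k}\cap I|\leq CL^{\frac1{n-2}}\Big(1+\int_I|\partial_e^{k+1}w|\Big).
\end{align*}
Integrate over the chords and use \eqref{sobolev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
By (a) and (b), it suffices to prove $(\mathrm I_4)$ for $n\geq8$. In this case $\gamma<1$. Lemma \ref{apriori} and the lower bound for $Q_g$ give $\int_{B_R}e^{nu}\leq CR^{\gamma+n-2}$, so $\fint_{B_R}u^+\leq C$ for $R\geq1$.

Suppose that $(\mathrm I_4)$ fails. Since $m$ is even and $f>0$ at infinity, there is $\beta>0$ with $\Delta^m(u+\beta u_0)\geq0$ on $\R^n$. For large $R$ put
\begin{align*}
w(x)=(u+\beta u_0)(Rx),\qquad T=\int_{B_4}|w|.
\end{align*}
Then $T\geq R^4$ by Lemma \ref{growth}, while $\int_{B_8}w^+\leq C$. So Lemma \ref{sublevel} applies. In particular $2\int_{A_R}f\leq\int_{B_3}\Delta^mw\leq CT$, and the function $U=Re^u$ satisfies
\begin{align*}
\fint_{A_R}U^n\leq CR^\gamma T.
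\end{align*}

Split $A_R$ into the sets $\{U\leq1/T\}$, $\{U\geq T\}$ and $S=\{1/T<U<T\}$. On $S$ we have $|u+\beta u_0|\leq C\log T$, so $|S|/|A_R|\leq C(T^{-1}\log T)^{1/(n-2)}$. H\"older's inequality on $S$ gives
\begin{align*}
\fint_{A_R}U&\leq\frac1T+CR^\gamma T^{2-n}+C(R^\gamma T)^{\frac1n}\Big(\frac{\log T}T\Big)^{\frac{n-1}{n(n-2)}}\\
&\leq\frac CT+C\big(R^\gamma T^{-\frac1{n-2}}\big)^{\frac1n}\log T.
\end{align*}
Since $T\geq R^4$ and $\gamma<\frac4{n-2}$, this is at most $CR^{-\nu}$ for some $\nu>0$. Hence
\begin{align*}
\int_{\Sp^{n-1}}\int_R^{2R}e^{u(r\theta)}\ud r\ud\theta\leq CR^{-\nu}.
\end{align*}
Summing over $R=2^k$, we find that almost every ray has finite length. This contradicts completeness.
\end{proof}

\section{Complete metrics with infinite total $Q$ curvature}\label{sec examples}

In this section $n\geq6$, $\kappa=\kappa_n$, and $\asymp$ denotes comparability up to positive constants. Forcing completeness by infinitely many barriers is a familiar device, used for instance by Jorge and Xavier \cite{JX} for minimal surfaces. The difficulty here is to make the barriers compatible with $Q_g>0$.

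\subsection{A family of nonnegative functions on the sphere}

Write $x=e^t\theta$ with $(t,\theta)\in\R\times\Sp^{n-1}$, and set $\cL=-|x|^n(-\Delta)^m$. This operator is a polynomial in $\partial_t$ and $\Delta_\theta$ with constant coefficients, and its principal part is $(-1)^{m+1}(\partial_t^2+\Delta_\theta)^m$. Define $\cL_a$ by $\cL(e^{at}\psi(\theta))=e^{at}\cL_a\psi$. For a spherical harmonic $Y_l$ of degree $l$ we have $\Delta(r^aY_l)=(a-l)(a+l+n-2)r^{a-2}Y_l$. Therefore
\begin{align}\label{symbol}
\cL_aY_l=\lambda_l(a)Y_l,\qquad\lambda_l(a)=-\prod_{j=0}^{m-1}\big((l+2j)^2-a^2\big).
\end{align}
Counting negative factors shows that $\lambda_0>0$ on $(\kappa,\kappa+2)$, and also at $\kappa+2=n$ when $m$ is odd.

For $\theta=(\theta',\theta'')\in\R^m\times\R^m$ let
\begin{align*}
Y(\theta)=|\theta'|^2-|\theta''|^2\in[-1,1],
\end{align*}
and let $\langle\cdot\rangle$ be the average over $\Sp^{n-1}$. The distribution of $Y$ has density proportional to $(1-Y^2)^{m/2-1}$, so $\langle Y^2\rangle=\frac1{m+1}$. The $k$-th orthogonal polynomial in $Y$ is a spherical harmonic of degree $2k$. Indeed, it is the restriction of a polynomial of degree $2k$, and averaging over $O(m)\times O(m)$ shows that it is orthogonal to all polynomials of lower degree.

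\begin{lem}\label{sweep}
There are $a\in(\kappa+1,\kappa+2]$ with $\lambda_0>0$ on $(\kappa,a]$, and a polynomial $F$ with $F''>0$ on $[-2,2]$, such that
\begin{align*}
\psi_s:=F(Y)-F(s)-F'(s)(Y-s)
\end{align*}
satisfies $\cL_a\psi_s>0$ on $\Sp^{n-1}$ for all $s\in[-2,2]$. If $m$ is odd, one can take $a=n$.
\end{lem}

\begin{proof}
By \eqref{symbol},
\begin{align*}
\beta_1:=\frac{\lambda_2(a)}{\lambda_0(a)}=1-\frac{n^2}{a^2},\qquad\beta_2:=\frac{\lambda_4(a)}{\lambda_0(a)}=\beta_1\,\frac{(n+2)^2-a^2}{4-a^2}.
\end{align*}
Decomposing $(Y-s)^2$ into the harmonics $Y^2-\frac1{m+1}$, $Y$ and $1$, we find
\begin{align}\label{square}
\frac{\cL_a(Y-s)^2}{\lambda_0(a)}=(s-\beta_1Y)^2+(\beta_2-\beta_1^2)Y^2+\frac{1-\beta_2}{m+1}.
\end{align}

\emph{Case 1: $m$ is odd.} Take $a=n$ and $F(Y)=Y^2$. Then $\beta_1=\beta_2=0$ and \eqref{square} is positive.

\emph{Case 2: $m$ is even and $n\geq12$.} As $a\uparrow n-2$,
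\begin{align*}
\beta_1\to-\frac{4(n-1)}{(n-2)^2},\qquad\frac{\beta_2}{\beta_1}\to-\frac8{n-4},\qquad\text{where}\quad\frac{4(n-1)}{(n-2)^2}<\frac8{n-4}\leq1.
\end{align*}
So $\beta_1^2<\beta_2<1$ for $a$ close to $n-2$, and $F(Y)=Y^2$ works again.

\emph{Case 3: $n=8$.} As $a\uparrow6$ we have $\beta_1\to-\frac79$ and $\beta_2\to\frac{14}9$. So \eqref{square} tends to $(s+\frac79Y)^2+H$, where $H=\frac{77}{81}Y^2-\frac19$. This $H$ changes sign, and a correction is needed. For the density $1-Y^2$ one has $\langle Y^{2k+2}\rangle/\langle Y^{2k}\rangle=\frac{2k+1}{2k+5}$. Hence $\langle H\rangle=\frac{32}{405}$, $\langle Y^2H\rangle=\frac{24}{405}$, and
\begin{align*}
\frac{\langle Y^2\rangle}{\langle1\rangle}=\frac15<\frac{\langle Y^2H\rangle}{\langle H\rangle}=\frac34<\frac{13}{17}=\frac{\langle Y^{14}\rangle}{\langle Y^{12}\rangle}.
\end{align*}
Thus there are $\sigma_1,\sigma_2>0$ such that $H_1=\sigma_1+\sigma_2Y^{12}$ satisfies $\langle H_1\rangle=\langle H\rangle$ and $\langle Y^2H_1\rangle=\langle Y^2H\rangle$. The even polynomial $H_1-H$ is orthogonal to $1,Y,Y^2,Y^3$. So it is a combination of orthogonal polynomials in $Y$ which are harmonics of degrees $l\geq8$. For these degrees $\lambda_l(6)\neq0$, and there is a polynomial $\phi$ with $\cL_6\phi(Y)=H_1-H$.

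Take $F(Y)=Y^2+\lambda_0(a)\phi(Y)$. Since $\lambda_0(6)=\lambda_2(6)=0$, the operator $\cL_6$ annihilates $1$ and $Y$. As $a\uparrow6$ we therefore have $F''\to2$ on $[-2,2]$ and
\begin{align*}
\frac{\cL_a\psi_s}{\lambda_0(a)}\longrightarrow\Big(s+\frac79Y\Big)^2+H_1\geq\sigma_1,
\end{align*}
uniformly in $\theta$ and $|s|\leq2$. It remains to choose $a$ close to $6$.
\end{proof}

Fix such $a$ and $F$. Choose $\chi\in C_c^\infty((-2,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac32,\frac32]$, and put $\Psi_s=\chi(s)\psi_s+1-\chi(s)$ for $s\in\R$. Uniformly in $s$ and $\theta$,
\begin{align}\label{Psi}
\cL_a\Psi_s\geq c>0,\qquad\Psi_s\asymp\min\{1,(s-Y)^2\},\qquad\Psi_s=1\quad\text{for }|s|\geq2.
\end{align}
The zero sets $\{Y=s\}$ sweep out the sphere. When $s$ varies slowly with $t$, they form a closed hypersurface surrounding the origin.

\subsection{A polynomial lower bound}

\begin{proof}[Proof of Theorem \ref{examples} (1)]
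Since $\kappa<b<a$, there are $P>4$ and a smooth $P$-periodic function $\hat a:\R\to(\kappa,a]$ with mean value $b$ and with $\hat a=a$ on $[-2,2]$. Let $\hat\Psi_s$ be the $P$-periodic family which agrees with $\Psi_s$ for $|s|\leq P/2$. For each $s$, either $\hat a(s)=a$ or $\hat\Psi_s=1$. Hence $\cL_{\hat a(s)}\hat\Psi_s\geq c>0$. Set
\begin{align*}
\Theta(t)=\int_0^t\hat a(\e\tau)\ud\tau,\qquad w=e^{\Theta(t)}\hat\Psi_{\e t}(\theta)\geq0.
\end{align*}
Each $t$-derivative falling on $\hat a(\e t)$ or $\hat\Psi_{\e t}$ produces a factor $\e$. So, uniformly on the cylinder,
\begin{align}\label{slow}
e^{-\Theta}\cL w=\cL_{\hat a(\e t)}\hat\Psi_{\e t}+O(\e).
\end{align}
Fix a small $\e>0$. As $\Theta(t)-bt$ is bounded, we get $(-\Delta)^m(-w)\asymp|x|^{b-n}$ on $\R^n\setminus\{0\}$. Define the smooth function
\begin{align*}
u=-(1-\eta)w+\beta u_0+\Big(\beta+\frac b2-1\Big)(1-\eta_{R})\log|x|.
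\end{align*}
First choose $\beta$ so large that $(-\Delta)^m$ of the sum of the first two terms is positive on $\R^n$. It is then comparable to $(1+|x|)^{b-n}$. The contribution of the last term to $(-\Delta)^mu$ is supported in $A_R$ and is $O(R^{-n}\log R)$. So for a fixed large $R$,
\begin{align*}
f\asymp(1+|x|)^{b-n}\quad\text{on }\R^n,\qquad u=-w+\Big(\frac b2-1\Big)\log|x|+O(1)\quad\text{for }|x|\geq1.
\end{align*}
The first relation gives the growth of the total curvature. Since $w\geq0$, the two together give $Q_g=fe^{-nu}\geq c(1+|x|)^{-(m-1)b}$.

To check completeness, for $k\geq1$ let
\begin{align*}
R_k=e^{kP/\e},\qquad\varphi_k=\e t-kP-Y,\qquad S_k=\{|\varphi_k|\leq R_k^{-b/2}\}.
\end{align*}
On $S_k$ we have $|\e t-kP|\leq2$. So the layers $S_k$ are disjoint, and on $S_k$ we have $|x|\asymp R_k$ and $|\nabla\varphi_k|\leq C/R_k$. By \eqref{Psi}, $w\leq CR_k^b\varphi_k^2\leq C$ there, and hence $e^u\geq cR_k^{b/2-1}$. For all large $k$, a divergent curve contains an arc in $S_k$ along which $\varphi_k$ goes from $-R_k^{-b/2}$ to $R_k^{-b/2}$. This arc has Euclidean length at least $cR_k^{1-b/2}$, so its $g$-length is bounded below independently of $k$. The curve therefore has infinite length.
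\end{proof}

\subsection{A constant lower bound}

Let $m\geq3$ be odd, so that $a=n$. For this parity one can put a large amount of curvature on a layer, at the price of making $u$ very negative outside it.

\begin{lem}\label{block}
There are constants $\ell,N_0,c>0$ such that for every $N\geq N_0$ there is a smooth function $V_N$ on $\R\times\Sp^{n-1}$ with the following properties.
\begin{enumerate}
\item[(1)] $V_N=Ne^{nt}$ for $t\leq-\ell$, and $V_N=N'e^{nt}$ for $t\geq\ell$, with a constant $N'\geq N$.
\item[(2)] $\cL V_N\geq ce^{-nV_N}$ for $|t|\leq\ell$.
\item[(3)] Every curve from $\{t=-\ell\}$ to $\{t=\ell\}$ has length at least $c$ in the metric $e^{-2V_N}(\mathrm{d}t^2+\mathrm{d}\theta^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
As in \eqref{slow}, fix $\e>0$ so small that $W=e^{nt}\Psi_{\e t}$ satisfies $\cL W\geq ce^{nt}$. Put $t_0=2/\e$ and $\varphi=\e t-Y$. For $|t|\geq t_0$ we have $W=e^{nt}$ and $|\varphi|\geq1$.

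\emph{Step 1.} We find $\ell>t_0+3$ and a smooth $Z(t)\geq0$ with
\begin{align*}
Z=0\ \text{ for }t\leq t_0,\qquad Z=e^{nt}\ \text{ for }t\geq\ell,\qquad\cL Z\geq0,\qquad\cL Z>0\ \text{ for }t\geq t_0+1.
\end{align*}
Since $m$ is odd, $\cL=\prod_{j=0}^{m-1}(\partial_t-2j)(\partial_t+2j)$ on functions of $t$. Let $\sigma\geq0$ be smooth, with $\sigma=0$ for $t\leq t_0$ and $\sigma=1$ for $t\geq t_0+1$. Let $Z_0$ solve $\cL Z_0=\lambda_0(n)\sigma e^{nt}$ with $Z_0=0$ for $t\leq t_0$. Integrating the first order factors one at a time shows that $Z_0\geq0$. For $t\geq t_0+1$ the difference $Z_0-e^{nt}$ solves the homogeneous equation, so it is $O(e^{(n-2)t})$ together with its derivatives. Cutting this difference off on $[\ell-1,\ell]$, with $\ell$ large, gives $Z$.

\emph{Step 2.} Choose $\xi\in C_c^\infty((-t_0-1,t_0+2))$ with $0\leq\xi\leq1$ and $\xi=1$ on $[-t_0,t_0+1]$. Let $\Lambda=\sqrt N$ and
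\begin{align*}
V_N=NW+\xi(t)\big(e^{\Lambda\varphi}-\log\Lambda\big)+MZ,
\end{align*}
where $M=M(N)>0$ will be chosen. Then (1) holds with $N'=N+M$. In the rest of the proof $|t|\leq\ell$, $N$ is large, and the constants $c,C$ do not depend on $N$ or $M$.

The gradient of $\varphi$ on the cylinder satisfies $\e\leq|\nabla\varphi|\leq C$. As $m$ is odd,
\begin{align*}
\cL e^{\Lambda\varphi}=\big(\Lambda^n|\nabla\varphi|^n+O(\Lambda^{n-1})\big)e^{\Lambda\varphi}\geq c\Lambda^ne^{\Lambda\varphi}.
\end{align*}
The terms of $\cL V_N$ which contain derivatives of $\xi$ are supported in two strips. On $-t_0-1\leq t\leq-t_0$ we have $\varphi\leq-1$, so these terms are $O(\log\Lambda)$ and are absorbed by $N\cL W\geq cN$. On $t_0+1\leq t\leq t_0+2$ they are absorbed by $M\cL Z$ once $M$ is large. Thus
\begin{align}\label{LV}
\cL V_N\geq cN+c\,\xi\Lambda^ne^{\Lambda\varphi}.
\end{align}
By \eqref{Psi} we have $W\asymp\varphi^2$, so $V_N\geq c\Lambda^2\varphi^2-\log\Lambda$. Where $\xi=1$, this gives
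\begin{align*}
e^{-nV_N}\leq\Lambda^ne^{-nc\Lambda^2\varphi^2}\leq C\Lambda^ne^{\Lambda\varphi}.
\end{align*}
Elsewhere $|\varphi|\geq1$, so $V_N\geq0$ and $e^{-nV_N}\leq1$. In both cases (2) follows from \eqref{LV}.

\emph{Step 3.} The layer $\{|\varphi|\leq1/\Lambda\}$ lies in $\{|t|\leq t_0\}$, where $Z=0$ and $\xi=1$. So $V_N\leq C-\log\Lambda$ on it. A curve as in (3) crosses this layer along an arc of cylindrical length at least $c/\Lambda$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} (2)]
Starting from $N_0$, define $N_{k+1}=e^{2n\ell}N_k'$. Let $V=N_0e^{nt}$ for $t\leq-\ell$, and
\begin{align*}
V(t,\theta)=V_{N_k}(t-2k\ell,\theta)\qquad\text{for }|t-2k\ell|\leq\ell,\quad k\geq0.
\end{align*}
By Lemma \ref{block} (1) the pieces match smoothly. Near the origin $V$ is the polynomial $N_0|x|^n$. So $u=u_0-V$ is smooth on $\R^n$, and
\begin{align*}
2f=(-\Delta)^mu_0+|x|^{-n}\cL V>0.
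\end{align*}
For $t\geq-\ell$, Lemma \ref{block} (2) and $e^{u_0}\leq|x|^{-1}$ give $2f\geq c|x|^{-n}e^{-nV}\geq ce^{nu}$. On the remaining closed ball $Q_g$ is continuous and positive. Hence $\inf Q_g>0$.

For $t\geq-\ell$ we also have $e^{u_0}\geq c|x|^{-1}$, so $g\geq ce^{-2V}(\mathrm{d}t^2+\mathrm{d}\theta^2)$. By Lemma \ref{block} (3), $g$ is complete. Replacing $g$ by $\tau^2g$ multiplies $Q_g$ by $\tau^{-n}$, and a small constant $\tau$ gives $Q_g\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BM}]
For $n\equiv2\pmod4$ use Theorem \ref{examples} (2). Suppose that $n\equiv0\pmod4$, that $g$ is complete and that $Q_g\geq1$. By Theorem \ref{main} (c), $g$ has finite volume and is normal with $\alpha\leq1$. We finish as in \cite{Li2}. For $|x|\geq1$ we have $|x-y|\leq|x|(1+|y|)$, so $u(x)\geq-\alpha\log|x|-C$. This makes the volume infinite, a contradiction.
\end{proof}

\section{Appendix}

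\begin{proof}[Proof of Lemma \ref{potential}]
For $\rho<1$ we have $\log\frac{|y|}{|x-y|}=\sum_{j\geq1}j^{-1}\rho^j\cos j\vartheta$. So for $|y|\geq1$, $E_q(\cdot,y)$ is a Taylor remainder of order $q$. Let $R\geq1$ and $|x|<R$. For $|y|>2R$ we then have $|\nabla_x^kE_q|\leq C(k,R)|y|^{-q}$ and $\Delta_x^mE_q=0$. The integral over $B_{2R}$ is a polynomial of degree less than $q\leq n$, plus the logarithmic potential of a bounded density which is smooth in $B_{2R}$. This proves the assertions on regularity and the equation.

Let $x=r\theta$, $\hat y=y/|y|$ and $D(\theta,y)=1+\log\frac2{|\theta-\hat y|}\geq1$. From $|x-y|^2=(r-|y|)^2+r|y||\theta-\hat y|^2$ we get
\begin{align*}
\tfrac12|\theta-\hat y|\leq\frac{|x-y|}{|y|}\leq1+\rho.
\end{align*}
Use these bounds for $\rho\geq\frac12$ and the series for $\rho\leq\frac12$. For $|y|\geq1$ this yields
\begin{align*}
r^{-q}|E_q(r\theta,y)|\leq C\,D(\theta,y)\,|y|^{-q}\min\big\{1,(|y|/r)^{1/2}\big\}.
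\end{align*}
The integral of $D(\cdot,y)$ over $\Sp^{n-1}$ is finite and independent of $y$. By $(\mathrm I_q)$, the function $D|y|^{-q}$ is integrable on $\Sp^{n-1}\times\{|y|\geq1\}$ with respect to $\mathrm{d}\theta\ud|\mu|$. It is therefore integrable in $y$ for a.e.\ $\theta$. The region $|y|<1$ contributes $O(\log r)$ to $v_q$. By dominated convergence, $r^{-q}v_q(r\theta)\to0$ both in $L^1(\Sp^{n-1})$ and for a.e.\ $\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{interior}]
By scaling we take $R=1$. For $|x|<1$,
\begin{align*}
h(x)=\frac1{2c_n}\int\log\frac1{|x-y|}\,\big[(-\Delta)^m,\eta\big]h(y)\ud y.
\end{align*}
The coefficients of the commutator have compact support in $A_1$. Move all derivatives off $h$ by integration by parts, and then differentiate at $x=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{deficit}]
We follow the reduction to spherical means in \cite{CQY}. The mean $\fint_{\partial B_r}|x-y|^{-1}\ud\sigma(x)$ is symmetric in $r$ and $|y|$, and by superharmonicity it is at most $1/\max\{r,|y|\}$. Dominated convergence gives
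\begin{align}\label{slope}
r\bar u'(r)=-\int_{\R^n}\fint_{\partial B_r}\frac{x\cdot(x-y)}{|x-y|^2}\ud\sigma(x)\ud\mu(y)\longrightarrow-\alpha.
\end{align}
On $\partial B_r$ write $u=u_*(r)+\int G_r(\cdot,y)\ud\mu(y)$, where $G_r(x,y)=\log\frac{\max\{r,|y|\}}{|x-y|}$ and $u_*$ is radial. We have $\fint_{\partial B_r}e^{|G_r(\cdot,y)|}\leq3$ for all $y$, and $G_r\to0$ uniformly for $|y|\leq\sqrt r$. Let $\delta_r=|\mu|(\{|y|>\sqrt r\})$, which tends to $0$. For $k>0$ and $k\delta_r\leq1$, Jensen's inequality gives
\begin{align*}
\fint_{\partial B_r}\exp\Big(k\int_{|y|>\sqrt r}|G_r|\ud|\mu|\Big)\leq3^{k\delta_r}.
\end{align*}
Hence $\fint_{\partial B_r}e^{k|u-u_*|}\to1$. It follows that $\bar u-u_*\to0$ and $\fint_{\partial B_r}e^{ku}=(1+o(1))e^{k\bar u}$.

Let $\Phi(r)=\omega_{n-1}r^ne^{n\bar u(r)}$ and $\mathcal V(r)=|B_r|_g$. The ratio in \eqref{CGB2} equals $(1+o(1))\Phi/(n\mathcal V)$. By the above and \eqref{slope},
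\begin{align*}
\mathcal V'=(1+o(1))\frac\Phi r,\qquad\Phi'=n(1-\alpha+o(1))\frac\Phi r.
\end{align*}
If $\mathcal V\to\infty$, L'H\^opital's rule gives \eqref{CGB2}. Otherwise $\Phi/r$ is integrable at infinity, and so is $\Phi'$. Then $\Phi$ has a limit, which must be $0$. This rules out $\alpha<1$, for which $\Phi$ would eventually increase. So both sides of \eqref{CGB2} vanish.
\end{proof}

\end{document}
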